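\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\mk}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Low-dimensional actions of simple Lie groups]{Classification of low-dimensional actions of simple Lie groups of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected simple Lie group with finite center and real rank at least two, and let $v<v'$ be the two smallest dimensions of its flag manifolds. We classify the smooth and the real-analytic actions of $G$ on closed manifolds of dimension $v+1$, and the fixed-point-free ones in all dimensions up to $v'$.
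\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected noncompact simple Lie group with finite center. A closed $G$-manifold is a compact connected manifold without boundary on which $G$ acts smoothly, and two of them are isomorphic if they differ by an equivariant diffeomorphism. The basic examples are the flag manifolds $G/Q$, where $Q$ is a proper parabolic subgroup. If $v$ is their least dimension, then every nontrivial closed $G$-manifold of dimension at most $v$ covers a flag manifold (Stuck \cite{Stu}). From dimension $v+1$ on, the actions need not be transitive and they come in infinite-dimensional families. They are of interest in Zimmer's program, since their restrictions to lattices must figure in any classification of low-dimensional lattice actions.

So far these actions have been studied one family of groups at a time. Uchida classified the analytic actions of $\mathrm{SL}(n,\R)$ on $S^n$ \cite{U79}, and Fisher and Melnick classified its smooth and analytic actions on all closed $n$-manifolds \cite{FM}. Son extended this to dimensions up to $2n-3$ for actions that are analytic or fixed-point-free \cite{Son}. Uchida also described the smooth actions of $\mathrm{SO}^0(a,b)$ on $S^{a+b-1}$ that extend the linear action of the maximal compact subgroup \cite{U89}, and Muk\=oyama obtained similar results for $\mathrm{SU}(a,b)$ \cite{Muk}. Lentas classified the analytic actions of $\mathrm{SO}^0(a,b)$, $a,b\geq3$, on closed manifolds of dimension $a+b-1$ \cite{Len}. As far as we know, the problem has remained open for general $G$, even in dimension $v+1$.

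The aim of this article is to solve it for all $G$ of real rank at least two, with no assumption on the topology of the manifold or on the action of a compact subgroup. Theorem \ref{next} classifies the actions in dimension $v+1$. Theorem \ref{main} classifies the fixed-point-free actions in every dimension up to $v'$, the second smallest dimension of a flag manifold. For instance, $(v,v')$ equals $(n-2,2n-7)$ for $\mathrm{SO}^0(a,b)$ with $n=a+b\geq13$, and $(57,78)$ for the split form of $E_8$. Exceptional groups have no fixed points in this range, so for them the classification is complete up to dimension $v'$.

Our method has points of contact with the study of homogeneous hypersurfaces in the symmetric space $G/K$, as developed by Berndt and Tamaru \cite{BT} and Solonenko \cite{Sol} and completed in \cite{SS}. There one separates the subgroups of reductive groups from the subgroups of maximal parabolic ones. For the latter one looks for subspaces of the nilradical that are \emph{admissible} (the normalizer is large in the noncompact part of the Levi factor) and \emph{protohomogeneous} (a compact group is transitive on the unit sphere). We separate the stabilizers of an action into the same two cases. Inside a parabolic subgroup, low codimension forces a strong analogue of admissibility, and no proper subspace of the nilradical survives. The reductive stabilizers turn out to act on $G/K$ with cohomogeneity one, and the protohomogeneity of their normal spaces governs how the orbits are glued. Other ingredients are also borrowed. Encoding an action by a flow and an equivariant map is Uchida's idea \cite{U89}. The contraction in Lemma \ref{limit} and the embedding in Lemma \ref{embedding} are versions of standard tools from the theory of spherical varieties (see \cite{KK}). Several of our model spaces are real forms of Akhiezer's two-orbit varieties \cite{Akh}.

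Two questions are left open. We do not treat real rank one, where Lemma \ref{parabolic} has no content. And for classical groups in dimensions above $v+1$, we show that an action with fixed points is the blow-down of one on our list, but we do not decide which blow-downs exist.

Section \ref{prelim} introduces the model spaces and the constructions of actions. Section \ref{subalgebras} determines the possible stabilizers. Sections \ref{free} and \ref{lowest} contain the two classifications.

\section{Preliminaries}\label{prelim}

We refer to \cite{Kna} for structure theory. Everything below remains valid with ``smooth'' replaced by ``real-analytic''. We write $G_x$ and $\mk g_x$ for stabilizers, and $\xi^*$ for the vector field induced by $\xi\in\mk g$.

\subsection{Parabolic subalgebras and subgroups}
Fix a Cartan involution $\theta$, with Cartan decomposition $\mk g=\mk k\oplus\mk p$ and maximal compact subgroup $K$. Orthogonality refers to the Killing form $B$. For $0\neq Z\in\mk p$, let $\mk l_Z$ be the kernel of $\ad Z$ and $\mk u_Z$ the sum of its positive eigenspaces. The subalgebras $\mk q_Z=\mk l_Z\oplus\mk u_Z$ are the proper parabolic subalgebras of $\mk g$. Their least codimension is $v=v(\mk g)$.

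Except in Subsection \ref{geodesic}, we assume that $\mk g$ has real rank at least two. Let $v'$ be the least codimension of a parabolic subalgebra that exceeds $v$. We call $\mk q=\mk q_Z$ \textbf{extremal} if it has codimension $v$. It is then maximal, and, dropping the subscript $Z$,
\[
\mk l=\R Z\oplus\mk z\oplus\mk s .
\]
Here $\mk z\subseteq\mk k$ is an ideal of $\mk l$, and $\mk s\neq0$ is the sum of the noncompact simple ideals of $\mk l$. (This is the algebra $\widetilde{\mk g}_j$ of \cite[Section 2.4]{Sol}.) We need three facts:
\begin{gather}
\mk k+\mk s+\mk u=Z^\perp,\label{hyper}\\
v(\mk s_1)\geq v'-v\quad\text{for every simple ideal $\mk s_1$ of $\mk s$},\label{gap}\\
\text{no proper ideal of $\mk s\oplus\mk u$ contains $\mk s$.}\label{perfect}
\end{gather}
The first follows from $\mk k+\mk q=\mk g$. For the second, the preimage in $\mk q$ of a proper parabolic subalgebra of $\mk s_1$ is parabolic and not extremal. For the third, choose a maximal abelian $\mk a\subset\mk p$ containing $Z$, and simple roots that are nonnegative on $Z$. The one simple root $\alpha$ with $\alpha(Z)>0$ is nonzero on $\mk a\cap\mk s$, because the Dynkin diagram is connected. So the ideal contains $\mk g_\alpha$, and $\mk g_\alpha$ generates $\mk u$ as an ideal.

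Let $Q$ be the normalizer of $\mk q$, and let $S,U,A$ be the connected subgroups with Lie algebras $\mk s,\mk u,\R Z$. Put
\[
\hat L=\{g\in G:\Ad(g)Z=\pm Z\},\qquad \hat K=K\cap\hat L,\qquad W=\hat K/(K\cap S).
\]
Then $\hat L=\hat KAS$ and $\dim K/\hat K=v$. Moreover $\hat L/S=W\ltimes A$ and $Q/SU=W_0\times A$, where $W_0\subseteq W$ is the stabilizer of $Z$. Both $W$ and $W_0$ are compact groups with Lie algebra $\mk z$.

\subsection{Subalgebras with a totally geodesic orbit}\label{geodesic}
In this subsection $\mk g$ is any noncompact simple Lie algebra. For a subalgebra $\mk h$ with connected subgroup $H$, the space
\[
\nu(\mk h)=\mk p\cap\mk h^\perp
\]
is the normal space of the $H$-orbit through the base point $o\in G/K$. If $\mk h$ is $\theta$-stable, this orbit is totally geodesic. We use three theorems of Mostow \cite{M55,M61}. A semisimple subalgebra has a $\theta$-stable conjugate. A maximal subalgebra is parabolic or has a $\theta$-stable conjugate. And if $H$ is a closed $\theta$-stable subgroup with finitely many components, then $[k,Z]\mapsto k\exp(Z)H$ is a diffeomorphism $K\times_{K\cap H}\nu(\mk h)\to G/H$, called the Mostow fibration.

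\begin{lemma}\label{limit}
Let $\mk h\neq\mk g$ be a $\theta$-stable subalgebra. Then $\nu(\mk h)\neq0$. For $0\neq Z\in\nu(\mk h)$ we have $\mk h\cap\mk q_{\pm Z}=\mk h\cap\mk l_Z$, and the subalgebra
\[
\mk h^\infty=\lim_{t\to+\infty}\Ad(\exp tZ)\,\mk h
\]
is the direct sum of $\mk h\cap\mk l_Z$ and a subspace of $\mk u_Z$. In particular, $\mk h^\infty\subseteq\mk q_Z\cap Z^\perp$, and $\mk h$ has codimension greater than $\dim\mk u_Z$.
\end{lemma}

\begin{proof}
The first claim holds because $\mk p$ generates $\mk g$. Write $\xi\in\mk h$ as a sum of eigenvectors $\xi_\lambda$ of $\ad Z$. Then
\[
0=B(Z,[\xi,\theta\xi])=\sum\nolimits_\lambda\lambda\,B(\xi_\lambda,\theta\xi_\lambda).
\]
The form $B(\cdot,\theta\,\cdot)$ is negative definite, so $\xi\in\mk q_{\pm Z}$ implies $\xi=\xi_0$. The limit $\mk h^\infty$ is spanned by the components of highest eigenvalue of the elements of $\mk h$, and the rest follows.
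\end{proof}

\begin{corollary}\label{least}
A proper subalgebra of $\mk g$ has codimension at least $v(\mk g)$, with equality only if it is parabolic. A nontrivial $\mk g$-module has dimension greater than $v(\mk g)$.
\end{corollary}

\begin{proof}
For the first claim, pass to a maximal subalgebra and use Lemma \ref{limit}. For the second, apply the first to the stabilizer of a noninvariant line.
\end{proof}

\subsection{Model spaces}
Each row of the following table gives a $\mk g$-module $V$ over $\F=\R,\C$ or $\Hq$, and a manifold $P$ of $\F$-lines in $V$. In the first five rows, $V=\F^n$ carries the form that defines $\mk g$. There we require $n\geq5$ and $a,b\geq2$, where $a+b=n$, and we exclude $\mk{so}(3,3)$, $\mk{so}(6,\C)$ and $\mk{so}^*(12)$.
\[
\begin{array}{llll}
\mk g & V & P & v\\ \hline
\mk{so}(a,b) & \R^{a,b} & \R P^{n-1} & n-2\\
\mk{su}(a,b) & \C^{a,b} & \C P^{n-1} & 2n-3\\
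\mk{sp}(a,b) & \Hq^{a,b} & \Hq P^{n-1} & 4n-5\\
\mk{so}(n,\C) & \C^n & \C P^{n-1} & 2n-4\\
\mk{so}^*(2n) & \Hq^n & \Hq P^{n-1} & 4n-7\\
\mk g_2^2,\ \mk g_2(\C) & \R^{4,3},\ \C^7 & \F P^6 & 5,\ 10\\
\mk f_4^4,\ \mk f_4(\C) & \text{split Albert algebra over $\R$, $\C$} & \text{lines of rank one} & 15,\ 30
\end{array}
\]
Call a line null if the invariant form vanishes on it or, in the last row, if its elements have trace zero. For $p\in P$ let $\mk h_p$ be the annihilator of the line $p$, and $H_p$ its connected subgroup. The following facts are standard. They follow from Witt's theorem in the classical cases; for the exceptional ones see \cite{SV,Akh}.

\begin{enumerate}[(M1)]
\item $P$ is a closed analytic $G$-manifold. The null lines form one orbit $D\cong G/Q$ with $Q$ extremal, and all other orbits are open.
\item If $p\in D$ has stabilizer $\mk q$, then $\mk h_p=\mk s\oplus\mk u$. If $p\notin D$, then $\mk g_p=\mk h_p\oplus\mk c_p$, where $\mk c_p$ is $0$, $\mk u(1)$ or $\mk{sp}(1)$ and $B$ is negative definite on $\mk c_p$. In this case $\mk h_p$ is the derived algebra of the isometry algebra of $p^\perp$ in the first five rows, and it has type $A_2$ and $B_4$ in the last two. It is semisimple without compact ideals, and simple unless $\mk g$ is $\mk{so}(3,2)$ or $\mk{so}(5,\C)$. The dimension of $\mk h_p$ does not depend on $p$.
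\item The subspace of $V$ annihilated by $\mk h_p$ is $p$, or $p\oplus\F 1$ in the last row. In the latter case $p$ is the only line of rank one in this plane, and the unit $1$ is not tangent to the cone of rank-one elements along $p$.
\end{enumerate}

We now attach a \textbf{model} to each conjugacy class of extremal parabolic subalgebras $\mk q$. If $\mk q$ is the stabilizer of a null line in a module $V$ from the table, we fix such a $V$ and take the corresponding $P$. (Triality gives three such classes for $\mk{so}(4,4)$ and $\mk{so}(8,\C)$.) Otherwise we take $P=D=G/Q$ and $\mk h_{gQ}=\Ad(g)(\mk s\oplus\mk u)$. There are finitely many models.

\begin{lemma}\label{embedding}
For every model, $p\mapsto\mk h_p$ is an equivariant analytic embedding of $P$ into a Grassmannian of $\mk g$, and $\mk h_p$ is a perfect ideal of $\mk g_p$. A subalgebra $\mk h$ with $\mk h_p\subseteq\mk h\subseteq\mk g_p$ determines both the model and the point $p$.
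\end{lemma}

\begin{proof}
If $P=G/Q$, the map is an embedding because $Q$ is the normalizer of $\mk s\oplus\mk u$. Otherwise it is analytic by (M2) and injective by (M3). Suppose that it is stationary at $p=p(0)$ along a curve $p(t)=w(t)\F$. Differentiating $\mk h_{p(t)}w(t)=0$ gives $\mk h_p\dot w(0)=0$, so $\dot w(0)\in p$ by (M3). Hence the map is an immersion.

By (M2) and \eqref{perfect}, $\mk h_p$ has no nonzero quotient that is a compact Lie algebra; in particular it is perfect. On the other hand, $\mk g_p/\mk h_p$ is isomorphic to a compact Lie algebra. So $\mk h_p$ is the smallest ideal of $\mk h$ whose quotient is such an algebra. Finally, different models have disjoint images, since every orbit in $P$ has $D$ in its closure and $\mk s\oplus\mk u$ determines $\mk q$.
\end{proof}

Let $P$ be the model of $\mk q=\mk q_Z$, and let $p_0\in D$ be the point with stabilizer $Q$. Write $\nu_p=\nu(\mk h_p)$, call $p$ \textbf{regular} if $\dim\nu_p=1$, and put
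\[
\Sigma=\{p\in P:Z\in\nu_p\}.
\]
This set is closed and $\hat L$-invariant. By \eqref{hyper}, $\nu_{kp_0}=\R\Ad(k)Z$ for $k\in K$. So every point of $D$ is regular, and $\Sigma\cap D$ consists of $p_0$ and, if $-Z$ is conjugate to $Z$, the point $p_\infty$ with stabilizer $\mk q_{-Z}$.

\begin{lemma}\label{sigma}
Every orbit $\Omega\neq D$ in $P$ contains a point $p\in\Sigma$ such that:
\begin{enumerate}[\normalfont(1)]
\item $H_p$ acts on $G/K$ with cohomogeneity one, $\dim\nu_p\geq2$, and $K\cap H_p$ is transitive on the unit sphere of $\nu_p$.
\item The nonregular points of $\Omega$ form the orbit $K\cdot p$, and $\Sigma\cap\Omega=\hat L\cdot p$ is a submanifold. Moreover $\hat L_p=\hat K_pS$ and $G_p=\hat K_pH_p$.
\item $\exp(tZ)p$ tends to $p_0$ as $t\to+\infty$ and to $p_\infty$ as $t\to-\infty$.
\end{enumerate}
Furthermore, $\mk h_{p'}\cap\mk l=\mk s$ for all $p'\in\Sigma$, so $S$ acts trivially on $\Sigma$. The regular set is open and equals $P_\reg=K\times_{\hat K}\Sigma_\reg$.
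\end{lemma}

\begin{proof}
Choose $p\in\Omega$ with $\mk h_p$ $\theta$-stable. Its normalizer $G_p$ is then $\theta$-stable, $\mk c_p\subseteq\mk k$, and $G_p=K_pH_p$. Take $0\neq Z'\in\nu_p$. By Lemmas \ref{limit} and \ref{embedding}, $\exp(tZ')p$ converges as $t\to+\infty$ to a point $p'$ with $\mk h_{p'}\subseteq\mk q_{Z'}\cap Z'^\perp$. Clearly $Z'\in\mk g_{p'}$. Since $B(Z',Z')>0$, (M2) forces $p'\in D$. Thus $Z'\in\nu_{p'}$ is a multiple of a $K$-conjugate of $Z$. Replacing $p$ by a $K$-translate and rescaling $Z'$, we may take $Z'=Z$. The limit then lies in $\Sigma\cap D$ and its subalgebra lies in $\mk q$, so it is $p_0$. In the same way the limit for $-Z$ is $p_\infty$. This proves (3), and Lemma \ref{limit} gives $\mk h_p\cap\mk l=\mk s$.

For large $t$ we have $\nu_{\exp(tZ)p}=\R Z$, since this space contains $Z$ and $\dim\nu_{p_0}=1$. Hence $H_p$ has a hypersurface orbit in $G/K$. The orbit $H_p\cdot o$ is totally geodesic, and an irreducible symmetric space of higher rank has no totally geodesic hypersurfaces. So $H_p\cdot o$ is a singular orbit and all other orbits are tubes around it. This proves (1).

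By (1) and the Mostow fibration, every point of $\Omega$ has the form $k\exp(tZ)p$ with $k\in K$. If $t\neq0$, its normal space is $\R\Ad(k)Z$, so it is regular, and it lies in $\Sigma$ exactly when $k\in\hat K$. If $t=0$, its normal space is $\Ad(k)\nu_p$, and by (1) it lies in $\Sigma$ exactly when $k\in\hat K(K\cap H_p)$. Thus $\Sigma\cap\Omega$ corresponds to $\hat K\times_{\hat K_p}\R Z$ in the Mostow fibration, and $K_p=\hat K_p(K\cap H_p)$. This proves (2).

The equality $\mk h_{p'}\cap\mk l=\mk s$ is $\hat L$-invariant and holds at $p_0$, so it holds on all of $\Sigma$. Lastly, $p'\mapsto\nu_{p'}$ is a smooth $K$-equivariant map of $P_\reg$ onto the orbit $K/\hat K$ of the line $\R Z$, and its fiber is $\Sigma_\reg$.
\end{proof}

When $P\neq D$, the set $\Sigma$ is therefore a compact manifold of dimension $\dim P-v\in\{1,2,3\}$, on which $A$ flows from $p_\infty$ to $p_0$. For example, for $\mk{so}(a,b)$ it is the projective line of a hyperbolic plane in $\R^{a,b}$.

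\subsection{Classes of actions}\label{classes}
The first class consists of the induced manifolds $G\times_QY$, where $Q$ is extremal and acts on a compact manifold $Y$ through $Q/SU=W_0\times A$. Thus $Y$ carries an action of $W_0$ and a flow that commutes with it.

For the second class, fix a model $P$. A \textbf{$P$-profile} $(Y,f)$ consists of a compact manifold $Y$ without boundary, a smooth action of $\hat L/S=W\ltimes A$ on $Y$ with $Y/W$ connected, and an equivariant smooth map $f\colon Y\to\Sigma$, subject to one condition:
\begin{equation}\label{profile}
\hat K\cap H_p\ \text{acts trivially on}\ f^{-1}(p)\ \text{for every nonregular}\ p\in\Sigma .
\end{equation}
An isomorphism of profiles is an equivariant diffeomorphism that commutes with the maps to $\Sigma$.

We say that a $G$-manifold $X$ \textbf{lies over} $P$ if there is an equivariant smooth map $\phi\colon X\to P$ with $\mk h_{\phi(x)}\subseteq\mk g_x$ for all $x$. Since $\mk g_x\subseteq\mk g_{\phi(x)}$, Lemma \ref{embedding} shows that $P$ and $\phi$ are determined by the action.

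\begin{proposition}\label{construction}
The assignment $X\mapsto(\phi^{-1}(\Sigma),\phi)$ is a bijection between the isomorphism classes of closed $G$-manifolds lying over $P$ and those of $P$-profiles. The manifold $X(Y,f)$ with profile $(Y,f)$ has dimension $v+\dim Y$.
\end{proposition}

\begin{proof}
\textit{From actions to profiles.} Let $X$ lie over $P$. Put $Y=\phi^{-1}(\Sigma)$ and $f=\phi|_Y$, and use the subscript ``reg'' for preimages of $P_\reg$. Composing $\phi$ with $P_\reg\to K/\hat K$ gives
\begin{equation}\label{regpart}
X_\reg=K\times_{\hat K}Y_\reg .
\end{equation}
For $\Omega$ and $p$ as in Lemma \ref{sigma}, with $F=f^{-1}(p)$, we have
\begin{equation}\label{openpart}
\phi^{-1}(\Omega)=G\times_{G_p}F,\qquad Y\cap\phi^{-1}(\Omega)=\hat L\times_{\hat L_p}F .
\end{equation}
These open sets cover $X$, so $Y$ is a compact submanifold of codimension $v$. The group $S$ acts trivially on $Y$ because $\mk s\subseteq\mk h_{f(y)}\subseteq\mk g_y$. Likewise $H_p$ acts trivially on $F$, which gives \eqref{profile}. Every $K$-orbit meets $Y$ in exactly one $\hat K$-orbit. This is clear on $X_\reg$, and over $K\cdot p$ it follows from $K_p=\hat K_p(K\cap H_p)$. So $Y/W=X/K$ is connected, and $(Y,f)$ is a profile.

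\textit{The profile determines the action.} For $y\in Y_\reg$ we have $\mk k+\mk h_{f(y)}=Z^\perp$. So every $\xi\in\mk g$ can be written as $\xi=\kappa+cZ+\eta$ with $\kappa\in\mk k$, $c\in\R$ and $\eta\in\mk h_{f(y)}$, and then
\begin{equation}\label{fields}
\xi^*(y)=\kappa^*(y)+c\,Z^*(y).
\end{equation}
Together with $K$-equivariance, this expresses the $\mk g$-action on \eqref{regpart} in terms of $(Y,f)$. The action of $G_p=\hat K_pH_p$ on $F$ in \eqref{openpart} is also determined by $(Y,f)$. Hence an isomorphism of profiles extends to $K$- and $\mk g$-equivariant diffeomorphisms of these open pieces. They agree on the overlaps, and so they define an isomorphism of $G$-manifolds.

\textit{From profiles to actions.} Let $(Y,f)$ be a profile. On $G\times Y$ consider the distribution $\mathcal H_{(g,y)}=g\cdot\mk h_{f(y)}$, which is tangent to the first factor. It is involutive, and it is invariant under the free action $l\cdot(g,y)=(gl^{-1},ly)$ of $\hat L$. Let $\mathcal F$ be the sum of $\mathcal H$ and the tangent spaces of the $\hat L$-orbits. Since $\mk h_{f(y)}\cap\mk l=\mk s$ and $S$ acts trivially on $Y$, the distribution $\mathcal F$ has constant corank $v+\dim Y$. It is therefore involutive, and it is invariant under left translations.

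The submanifold $K\times Y_\reg$ is transverse to $\mathcal F$, because $\mk k+\mk h_{f(y)}+\R Z=\mk g$ for $y\in Y_\reg$. By a dimension count, $\mathcal F$ cuts out on it the tangent spaces of the $\hat K$-orbits. Thus $K\times_{\hat K}Y_\reg$ is locally the leaf space of $\mathcal F$, and the right-invariant vector fields of $G$ descend to a $\mk g$-action on it. This action extends that of $K$ and satisfies \eqref{fields}.

Next take $\Omega$, $p$ and $F=f^{-1}(p)$ as above. The set $F$ is a compact submanifold, being a fiber of an equivariant map to the homogeneous space $\hat L\cdot p$. By \eqref{profile}, the action of $\hat K_p$ on $F$ extends to $G_p=\hat K_pH_p$ with $H_p$ acting trivially. The $G$-manifold $G\times_{G_p}F$ lies over $P$, and in it the preimage of $\Sigma$ is $\hat L\times_{\hat L_p}F=f^{-1}(\Omega)$. By \eqref{regpart} and \eqref{fields}, its regular part is isomorphic, for both $K$ and $\mk g$, to the part of $K\times_{\hat K}Y_\reg$ over $\Omega$.

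Glue along these isomorphisms, one for each $\Omega$. The pieces are preimages of open subsets of $P$, so the result $X$ is a Hausdorff manifold. It is compact and connected because $X=K\cdot Y$ and $Y/W$ is connected. On a compact manifold, a $\mk g$-action integrates to the universal cover of $G$ \cite{Pal}. It descends to $G$ because it extends an action of $K$, and $K\hookrightarrow G$ is a homotopy equivalence. Formula \eqref{fields} holds in $P$ as well, so the map $X\to P$ is equivariant. Thus $X$ lies over $P$ and has profile $(Y,f)$.
\end{proof}

\section{Classification of subalgebras of low codimension}\label{subalgebras}

Here we show that the models account for all stabilizers that can occur in dimensions up to $v'$, with one obvious exception.

\begin{theorem}\label{stabilizers}
Let $\mk h\neq\mk g$ be a subalgebra of codimension at most $v'$ that is not a parabolic subalgebra of codimension $v'$.
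\begin{enumerate}[\normalfont(1)]
\item There are a model $P$ and a point $p\in P$ with $\mk h\subseteq\mk g_p$.
\item For any such point, $\mk h_p\subseteq\mk h$. In particular, $P$ and $p$ are unique.
\end{enumerate}
\end{theorem}

We start with the subalgebras of an extremal parabolic subalgebra.

\begin{lemma}\label{parabolic}
Let $\mk q$ be extremal, and let $\mk h\subseteq\mk q$ have codimension at most $v'$ in $\mk g$. Then either $\mk h$ is parabolic of codimension $v'$, or $\mk h\supseteq\mk s\oplus\mk u$.
\end{lemma}

\begin{proof}
Let $\mk s_1$ be a simple ideal of $\mk s$ and $\pi\colon\mk q\to\mk s_1$ the projection. By \eqref{gap}, $\dim\mk q/\mk h\leq v'-v\leq v(\mk s_1)$. If $\pi(\mk h)\neq\mk s_1$, Corollary \ref{least} shows that equality holds throughout, that $\pi(\mk h)$ is parabolic, and that $\mk h$ is its full preimage. This is the first alternative.

So assume that $\pi(\mk h)=\mk s_1$ for every $\mk s_1$. By Levi's theorem, $\mk h$ contains a subalgebra $\mk s_1'$ that $\pi$ maps isomorphically onto $\mk s_1$. By Corollary \ref{least} it acts trivially on $\mk q/\mk h$, that is, $[\mk s_1',\mk q]\subseteq\mk h$. Now $\mk q$ is the sum of $[\mk s_1',\mk q]$ and the centralizer of $\mk s_1'$. Hence the subalgebra $\mk i\subseteq\mk h$ generated by $[\mk s_1',\mk q]$ is an ideal of $\mk q$. Being $\ad Z$-invariant, it splits as $(\mk i\cap\mk l)\oplus(\mk i\cap\mk u)$. The ideal $\mk i\cap\mk l$ of $\mk l$ projects onto $\mk s_1$, so it contains $\mk s_1$. Therefore $\mk h$ contains an ideal of $\mk q$ that contains $\mk s$, and \eqref{perfect} applies.
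\end{proof}

\begin{lemma}\label{reductive}
Let $\mk h\neq\mk g$ be $\theta$-stable of codimension at most $v'$, and let $0\neq Z\in\nu(\mk h)$. Then $\mk q_Z$ is extremal and $\mk s\subseteq\mk h$. The $\mk s$-module $\mk h/(\mk h\cap\mk l)$ is isomorphic to $\mk u$ and carries a nondegenerate invariant symmetric bilinear form.
\end{lemma}

\begin{proof}
By Lemma \ref{limit}, $\dim\mk u_Z<v'$, so $\mk q_Z$ is extremal. The subalgebra $\mk h^\infty$ is orthogonal to $Z$. It is therefore not parabolic, since the orthogonal complement of a parabolic subalgebra consists of nilpotent elements. Lemma \ref{parabolic} gives $\mk h^\infty\supseteq\mk s\oplus\mk u$. Hence $\mk s\subseteq\mk h$ and $\dim\mk h/(\mk h\cap\mk l)=v$.

Let $\xi_\pm$ be the component of $\xi$ in $\mk u_{\pm Z}$. By Lemma \ref{limit} the maps $\xi\mapsto\xi_\pm$ are injective on $\mk h/(\mk h\cap\mk l)$, so they are $\mk s$-isomorphisms onto $\mk u_{\pm Z}$. The form $\beta(\xi,\eta)=B([Z,\xi_+],\eta_-)$ is thus nondegenerate and invariant. It is symmetric because $\beta(\xi,\eta)-\beta(\eta,\xi)=B(Z,[\xi,\eta])=0$.
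\end{proof}

\begin{proof}[Proof of Theorem \ref{stabilizers}]
For (1) we may assume that $\mk h$ is maximal. If it is parabolic, then it is extremal and fixes a point of its model. Otherwise we may take it to be $\theta$-stable, and we choose $Z$ as in Lemma \ref{reductive}.

\textit{Classical algebras.} The dimension of the Grassmannian of $k$-planes, or of isotropic $k$-planes, is a concave function of $k$. So an extremal parabolic subalgebra belongs to the smallest or the largest value of $k$. Comparing these two, and using the low-dimensional isomorphisms and triality, we find that $\mk q_Z$ is one of the following:
\begin{enumerate}[(a)]
\item the stabilizer of a line in a natural module of $\mk{sl}(n,\F)$, $\mk{sp}(2n,\R)$ or $\mk{sp}(2n,\C)$;
\item the stabilizer of a maximal isotropic subspace in $\mk{su}(3,3)$, $\mk{sp}(2,2)$ or $\mk{so}^*(12)$;
\item the stabilizer of a null line in one of the first five rows of the table.
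\end{enumerate}
In case (a), the nontrivial part of the $\mk s$-module $\mk u$ is $\F^{n-1}$ or $\F^{2n-2}$. The group $S$ is transitive on its nonzero vectors, so it has no nonzero invariant quadratic form. In case (b), the complexification of $\mk u$ is the module $\C^3\otimes\C^3$ of $\mk{sl}_3\oplus\mk{sl}_3$, the module $S^2\C^4$ of $\mk{sl}_4$, or the module $\Lambda^2\C^6$ of $\mk{sl}_6$. None of these is self-dual. So Lemma \ref{reductive} excludes (a) and (b).

In case (c), write $V=V_1\oplus V_2$, where $V_2=\ker Z$ and $V_1$ is a hyperbolic plane. Then $\mk s$ is the derived algebra of the isometry algebra of $V_2$. As $n\geq5$, the $\mk s$-module $V_2$ is irreducible with commutant $\F$. We have
\[
\mk g=Z_{\mk g}(\mk s)\oplus\mk s\oplus\Hom_\F(V_1,V_2),
\]
and the nontrivial part of $\mk u$ is $V_2$. By Lemma \ref{reductive}, the submodule $\mk e=\mk h\cap\Hom_\F(V_1,V_2)$ is isomorphic to $V_2$. So $\mk e$ consists of the maps that vanish on some line $p\subset V_1$.

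If $p$ were null, $\mk e$ would generate the nilradical of $\mk g_p$, and $\mk e+\theta\mk e\subseteq\mk h$ would generate $\mk g$. So $p$ is not null, and then $\mk e$ generates $\mk h_p$. Now $\mk g=\mk g_p\oplus\Hom_\F(p,p^\perp)$. The second summand is an irreducible $\mk h_p$-module that does not occur in $\mk g_p$, and it generates $\mk g$. Hence $\mk h\subseteq\mk g_p$.

\textit{Exceptional algebras.} Consider first an absolutely simple $\mk g$. The second row below lists codimensions of parabolic subalgebras that are present in every real form of rank at least two. The third row gives the least codimension of a proper reductive subalgebra of the complexification \cite{Dyn}.
\[
\begin{array}{l|ccccc}
\text{type} & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
\text{parabolic} & 5,\ 6 & 15,\ 20 & 16\text{ or }21,\ 24 & 33,\ 42 & 57,\ 78\\
\text{reductive} & 6 & 16 & 26 & 54 & 112
\end{array}
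\]
Thus $v'$ is at most $6,20,24,42,78$, respectively. This excludes the types $E$. In $G_2$ and $F_4$, the only reductive subalgebras within the bound are $A_2$ and $B_4$. They fix a unique non-null line in $\C^7$ and a unique primitive idempotent of the Albert algebra, respectively. By uniqueness these are real, so $\mk h=\mk g_p$ for a point $p$ of the model.

If $\mk g$ is complex, the bounds on $v'$ double. A maximal real subalgebra is either complex or a real form. The first kind is treated as above. The second has codimension $14,52,78,133,248$, which exceeds $v'$. This proves (1).

For $p\in D$, assertion (2) is Lemma \ref{parabolic}. Let $p\notin D$. We may assume that $\mk g_p$ is $\theta$-stable. Its codimension is greater than $v$, so $\dim\mk g_p/\mk h<v'-v$. If $\mk g$ is $\mk{so}(3,2)$ or $\mk{so}(5,\C)$, then $\dim P=v'$ and $\mk h=\mk g_p$. Otherwise $\mk h_p$ is simple. By Lemma \ref{reductive}, $\mk g_p$ contains the algebra $\mk s$ of some extremal parabolic subalgebra. Let $\mk s_1$ be a simple ideal of it; then $\mk s_1\subseteq\mk h_p$. Every $H_p$-conjugate of $\mk s_1$ meets $\mk h$ in codimension less than $v(\mk s_1)$, by \eqref{gap}, and so lies in $\mk h$ by Corollary \ref{least}. These conjugates span $\mk h_p$. Uniqueness follows from Lemma \ref{embedding}.
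\end{proof}

\section{Classification of actions without fixed points}\label{free}

We can now assemble the stabilizers of an action into a map to a model.

\begin{theorem}\label{main}
Let $G$ be a connected simple Lie group with finite center and real rank at least two. Every closed $G$-manifold $X$ without fixed points and of dimension at most $v'$ belongs to exactly one of the following classes:
\begin{enumerate}[\normalfont(1)]
\item The finite equivariant coverings of flag manifolds of dimension $v'$.
\item The manifolds $G\times_QY$, where $Q$ is extremal and acts on a compact manifold $Y$ without boundary through $W_0\times A$, with $Y/W_0$ connected. The action determines $Q$ up to conjugacy and $Y$ up to equivariant diffeomorphism.
\item The manifolds $X(Y,f)$, where $P$ is a model from the table and $(Y,f)$ is a $P$-profile with $f(Y)\not\subseteq D$. The action determines $P$, and it determines the profile up to isomorphism.
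\end{enumerate}
Conversely, all such data define closed $G$-manifolds without fixed points.
\end{theorem}

\begin{proof}
If some $\mk g_x$ is parabolic of codimension $v'$, then the orbit of $x$ is open and compact, and we are in case (1). Assume that this does not happen. Theorem \ref{stabilizers} then assigns to each $x$ a unique point $\phi(x)$ in the disjoint union of the models such that
\[
\mk h_{\phi(x)}\subseteq\mk g_x\subseteq\mk g_{\phi(x)} .
\]
By uniqueness, $\phi$ is equivariant.

\textit{Continuity of $\phi$.} Let $x_i\to x$. The union of the models is compact, so after passing to a subsequence we may assume that $\phi(x_i)\to p$ and that $\mk g_{x_i}$ converges to a subalgebra $\mk r$. Then $\mk r$ has codimension at most $v'$, and
\[
\mk h_p\subseteq\mk r\subseteq\mk g_p,\qquad \mk r\subseteq\mk g_x\subseteq\mk g_{\phi(x)} .
\]
If a parabolic subalgebra lies between $\mk h_p$ and $\mk g_p$, then $p\in D$ and the subalgebra is $\mk g_p$, of codimension $v$. So Theorem \ref{stabilizers} applies to $\mk r$ and gives $p=\phi(x)$. Thus $\phi$ is continuous, and it takes values in a single model $P$.

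\textit{Smoothness of $\phi$.} Over $P\times X$, consider the section
\[
\Psi(p,x)\in\Hom(\mk h_p,T_xX),\qquad \Psi(p,x)\eta=\eta^*(x).
\]
It vanishes on the graph of $\phi$. We claim that at a point $(p,x)$ of the graph, its derivative along $P$ is injective. A vector in $T_pP$ gives, through $p\mapsto\mk h_p$, a linear map $c\colon\mk h_p\to\mk g/\mk h_p$. This map is a cocycle, because it is tangent to a curve of subalgebras. The derivative of $\Psi$ sends the vector to $\eta\mapsto c(\eta)^*(x)$. If this vanishes, then $c$ takes values in $\mk g_x/\mk h_p\subseteq\mk g_p/\mk h_p$, which is a trivial $\mk h_p$-module. Since $\mk h_p$ is perfect, $c=0$, and the vector is zero by Lemma \ref{embedding}. This proves the claim.

Now apply the implicit function theorem to $\dim P$ suitable components of $\Psi$. Near $(p,x)$ their common zero set is the graph of a smooth map. As $\phi$ is continuous, it coincides with this map near $x$.

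So $X$ lies over $P$. If $\phi(X)\subseteq D=G/Q$, then $X=G\times_QY$ with $Y=\phi^{-1}(p_0)$, and $SU$ acts trivially on $Y$. Here $X/K=Y/W_0$, and we are in case (2). Otherwise we are in case (3) by Proposition \ref{construction}. The uniqueness statements hold because $\phi$ is determined by the action. The converse is clear in cases (1) and (2), and is part of Proposition \ref{construction} in case (3).
\end{proof}

Actions with fixed points are related to this list as follows.

\begin{proposition}\label{blowup}
Let $X$ be a nontrivial closed $G$-manifold of dimension at most $v'$. Its fixed set $X^G$ is a submanifold, and the real projective blow-up of $X$ along $X^G$ is a closed $G$-manifold without fixed points. If $\mk g$ is exceptional, then $X^G$ is empty.
\end{proposition}

\begin{proof}
If $x$ is fixed by $K$ but not by $G$, then $\mk g_x=\mk k$, since $\mk k$ is maximal. This contradicts Theorem \ref{stabilizers}. So $X^G=X^K$ is a submanifold. It is a proper one because $\mk g$ is simple and acts nontrivially. The action lifts to the blow-up. The normal spaces of $X^G$ are nonzero $G$-modules without nonzero $K$-fixed vectors. Hence they have no invariant lines, and the blow-up has no fixed points.

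For exceptional $\mk g$, a nontrivial module has dimension at least $7,26,27,56,248$ according to the type, and twice that if $\mk g$ is complex. This exceeds $v'$, so there are no fixed points.
\end{proof}

In particular, if $\mk g$ is of type $E_6$, $E_7$ or $E_8$, then every nontrivial closed $G$-manifold of dimension less than $v'$ is induced from a flow with a compact group of symmetries.

\section{Classification of actions in dimension $v+1$}\label{lowest}

In this dimension the manifolds $Y$ are finite unions of circles. This lets us deal with the fixed points, and also list the analytic actions of the third class.

\begin{theorem}\label{next}
Let $G$ be a connected simple Lie group with finite center and real rank at least two. The nontrivial closed $G$-manifolds of dimension $v+1$ are exactly the following:
\begin{enumerate}[\normalfont(1)]
\item If $v'=v+1$, the finite equivariant coverings of flag manifolds of dimension $v'$.
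\item The manifolds $G\times_QY$ of Theorem \ref{main}(2) with $\dim Y=1$.
\item The manifolds $X(Y,f)$ of Theorem \ref{main}(3) with $\dim Y=1$. These occur precisely for the models of $\mk{so}(a,b)$, $\mk{su}(a,b)$, $\mk{sp}(a,b)$, $\mk g_2^2$ and $\mk f_4^4$.
\item The following blow-downs. Let $E$ be a real $G$-module with $\mk g=\mk{sl}(E)$ or $\mk{sp}(E)$, and let $Q$ be the stabilizer of a line $\ell\subset E$. Let $Y$ be a circle on which $Q$ acts through $W_0\times A$. Mark one or two $Q$-fixed points $y\in Y$ with $T_yY\cong\ell$ as $Q$-modules, and collapse the $G$-orbit of each marked point in $G\times_QY$ to a point. The resulting action determines, and is determined by, the isomorphism classes of $E$ and of the marked $Q$-manifold $Y$.
\end{enumerate}
An analytic action in {\normalfont(3)} has exactly one compact orbit and one or two open orbits. Let $k$ be the order of ramification of $f$ at the compact orbit. For each model in {\normalfont(3)} and each $k\geq1$, the number of analytic actions with this order is finite and nonzero. For the models of $\mk{su}(a,b)$ and $\mk{sp}(a,b)$, this number is one if $k$ is odd and two if $k$ is even.
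\end{theorem}

\begin{proof}
If there are no fixed points, Theorem \ref{main} gives (1)--(3). In case (3) the map $\phi$ is a submersion over an open orbit of $P$, so $\dim P=v+1$. This selects the five listed families, and in each of them $X=P$ is an example.

\textit{Actions with fixed points.} Let $x$ be a fixed point and $E=T_xX$. By the proof of Proposition \ref{blowup}, $E$ is a nontrivial module. Since $\dim\mathbb P(E)=v$, Corollary \ref{least} shows that a noninvariant line $\ell$ has an extremal stabilizer $Q$. Its orbit is open and compact, so $\mathbb P(E)=G/Q$. In particular, $K$ is transitive on the unit sphere of $E$, and $x$ is an isolated fixed point.

The orbit of $\ell\otimes\C$ under the complexified group is closed and has full dimension, so it is all of $\mathbb P(E\otimes\C)$. The only connected semisimple complex linear groups that are transitive on the projective space are the special linear and the symplectic groups \cite{Oni}. Hence $\mk g=\mk{sl}(E)$ or $\mk{sp}(E)$.

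The model of this $Q$ is $G/Q$. By Theorem \ref{main}, the blow-up of $X$ is $G\times_QY$ with $\dim Y=1$. The exceptional divisors have tautological normal bundle, so they are the orbits of $Q$-fixed points $y$ with $T_yY\cong\ell$. As $Q$ has a fixed point and permutes the components of $Y$ transitively, $Y$ is a circle. Some element of $W_0$ acts by $-1$ on $\ell$. It is a reflection of $Y$, so there are at most two such points.

Conversely, let $Y$ be marked as in (4). At a marked point the vector field $Z^*$ has a simple zero, so it can be linearized by the theorems of Sternberg \cite{Ste} and Poincar\'e. A linearizing coordinate is unique up to a factor, so it also linearizes $W_0$. Thus a neighborhood of the corresponding orbit is isomorphic, for $K$ and $\mk g$, to a neighborhood of the zero section in $G\times_Q\ell$. The latter is the blow-up of $E$ at $0$. Replacing this neighborhood by a ball in $E$, and integrating as in Proposition \ref{construction}, we obtain a closed $G$-manifold with the required fixed points.

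It remains to check that an isomorphism of marked blow-ups descends to a diffeomorphism. It descends to an equivariant homeomorphism. In charts that linearize $K$ at corresponding fixed points, this is a $K$-equivariant germ $\psi\colon E\to E$. Let $e\in\ell$ be a unit vector, and let $\mathbb D=\R$ or $\C$ be the commutant of $K$ on $E$. The curve $r\mapsto\psi(re)$ is smooth because it factors through the blow-up. It lies in the fixed space $\mathbb De$ of $K_e$. It is odd because an element of $K$ sending $e$ to $-e$ acts by $-1$ on $\mathbb De$. By Whitney's theorem on even functions \cite{Whi}, $\psi(re)=r\,h(r^2)e$ for a smooth $\mathbb D$-valued function $h$. Hence $\psi(w)=h(|w|^2)w$ is smooth, and the same applies to its inverse.

\textit{Analytic actions in {\normalfont(3)}.} Here $\Sigma$ is a circle made of $p_0$, $p_\infty$ and two arcs along which $A$ flows. The line $p_0$ is the top eigenspace of $Z$ in $V$, so $Z^*$ has a simple zero there. Choose an analytic coordinate $s$ at $p_0$ with $Z^*=\lambda s\,\partial_s$, and transport it to $p_\infty$ by an element of $W$. Then $W$ preserves these coordinates up to sign.

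The group $W$ is transitive on the components of $Y$, and $f$ is a local diffeomorphism over $\Sigma\setminus D$. So $f$ is nonconstant on each component, and $f^{-1}(D)$ is finite. The set $Y\setminus f^{-1}(D)$ is a union of $A$-orbits, each mapped diffeomorphically onto an arc of $\Sigma\setminus D$. Each of them contains one point over a nonregular $p\in\Sigma$. By Lemma \ref{sigma}(1) and \eqref{profile}, this point is fixed by an element of $\hat K$ that reverses $Z$. Consequently, every open $G$-orbit corresponds to a half-open interval in $X/K=Y/W$ that contains an endpoint of $Y/W$. The union of these intervals has finite complement. So there are one or two of them, and the complement is a single point, which is the only compact orbit.

At each point of $f^{-1}(D)$ there is a coordinate $t$, unique up to sign, with $s\circ f=\pm t^k$. In it $Z^*=\pm(\lambda/k)\,t\,\partial_t$. Hence the profile is determined by $k$ and by the way its arcs are joined, mapped to $\Sigma$ and permuted by $W$. The identity component of $W$ fixes $p_0$, so it acts trivially on $\Sigma$ and therefore on $Y$. There are at most $2|\pi_0(W)|$ arcs, which leaves finitely many possibilities for each $k$.

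For odd $k$, we get an example by taking $Y=\Sigma$ with the new coordinates $t=s^{1/k}$ at $p_0$ and $p_\infty$. For even $k$, take two copies of $\Sigma\cap\Omega$ for an open orbit $\Omega$. Join each end of each arc to the same end of its copy, using the coordinate $t=\pm|s|^{1/k}$. In both cases $W\ltimes A$ acts analytically and \eqref{profile} is inherited from $\Sigma$.

Finally, for $\mk{su}(a,b)$ and $\mk{sp}(a,b)$ we have $D=(S^{da-1}\times S^{db-1})/S^{d-1}$ with $d=2$ or $4$. This is simply connected, so $W_0$ is connected and $W$ acts on $Y$ through $\mathbb Z/2$. The set $f^{-1}(D)$ is one $W$-orbit, so $Y$ is a circle made of two arcs, and by \eqref{profile} each of them is $W$-invariant. The two arcs of $\Sigma$ belong to the two open orbits of $P$. For odd $k$, the arcs of $Y$ map to different arcs of $\Sigma$, which gives one action. For even $k$, they map to the same arc, and there are two choices.
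\end{proof}

\end{document}
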